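\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\fpdim}{fpd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}

\begin{document}

\title[Frobenius-Perron dimension by counting arrows]
{Frobenius-Perron dimension of weighted projective lines by counting arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Gao, Wicks, Zhang, Zhang and Zhu proved that the bounded derived
category of a domestic or tubular weighted projective line has
Frobenius-Perron dimension one. We give a short proof that treats all of
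these weight types at once. It consists of one application of the
Cauchy-Schwarz inequality and a count of arrows in a quiver. It uses
neither stability, nor tubes, nor the Perron-Frobenius theorem.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

The Frobenius-Perron dimension of a triangulated category, denoted by
$\fpdim$, was defined by Chen, Gao, Wicks, Zhang, Zhang and Zhu
\cite{CG1}. It measures the extensions among finitely many pairwise
orthogonal bricks, and it detects the representation type of a quiver
\cite[Theorem 0.3]{CG1}. In \cite[Theorem 0.1]{CG2} the same authors
computed it for two classes of the weighted projective lines of
Geigle-Lenzing \cite{GL}. Our goal is a simpler proof of their result.
The definitions are collected in Section \ref{sec1}.

\begin{theorem}[Theorem \ref{thm2.4}]
\label{thm0.1}
If $\XX$ is a weighted projective line of domestic or tubular type, then
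$\fpdim D^b(coh(\XX))=1$.
\end{theorem}

The proof in \cite{CG2} has two halves. The first reduces the problem to a
single tube. It relies on the semistability of indecomposable bundles, on
the vanishing of extensions in one direction between different slopes and,
in the tubular case, on the equivalence between semistable bundles of a
given slope and torsion sheaves. The second half determines and analyzes
the $\Hom$- and $\Ext^1$-matrices of the bricks in a tube. Chen-Chen
\cite[Lemma 5.1 and Corollary 5.2]{CC} and Miyamoto \cite[Lemma 3.12]{Mi}
have since found shorter arguments for the second half.

Both halves can be avoided. A direct calculation with line bundles gives
\begin{equation}
\label{E0.1.1}\tag{E0.1.1}
\dim\Ext^1(M,M)\leq \dim\Hom(M,M)\qquad\text{for all } M\in coh(\XX).
\end{equation}
If $M$ is a direct sum of orthogonal bricks, then the left side counts the
arrows of their $\Ext$-quiver and the right side counts its vertices. A
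strongly connected quiver with no more arrows than vertices is a point or a
cycle. This yields the following, which is more precise than the upper
bound in Theorem \ref{thm0.1}.

\begin{theorem}[Theorem \ref{thm2.3}]
\label{thm0.2}
Let $\XX$ be domestic or tubular and let $\phi$ be a brick set in
$D^b(coh(\XX))$. Each strongly connected component of the quiver of $\phi$
is a single vertex without arrows or an oriented cycle. Consequently, every
nonzero eigenvalue of the adjacency matrix of $\phi$ is a root of unity.
\end{theorem}

The closest earlier argument is due to Miyamoto
\cite[Lemma 3.16 and Proposition 3.17]{Mi}. For certain algebras of global
dimension at most two, he bounds the spectral radius of a brick set by
evaluating the Tits form at a Perron-Frobenius eigenvector. He applies this
to tensor products of path algebras, while his treatment of tubular
algebras goes through tubes. The idea of controlling $\fpdim$ by a
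quadratic form is therefore already in \cite{Mi}. Strongly connected
components are used in both \cite{CC} and \cite{Mi}, and the analogue of
Theorem \ref{thm0.2} for one tube is \cite[Lemma 5.1]{CC}. Inequality
\eqref{E0.1.1} is also known: it expresses the non-negativity of the Euler
form, see \cite{Ri,Le}.

Miyamoto's argument could be combined with that classical fact and with the
reduction from $D^b(coh(\XX))$ to $coh(\XX)$ in \cite[Theorem 3.5]{CG1} to
obtain Theorem \ref{thm0.1}. The proof below needs less. Counting replaces
the eigenvector, and the same step disposes of the derived category. We
prove \eqref{E0.1.1} from the Euler form on line bundles, without passing
to a finite dimensional algebra. The sum of squares that appears is familiar
from the dimension count for parabolic bundles, and we estimate it as in
the usual proof of the Plotkin bound for codes \cite{Pl}. The only facts
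about $\XX$ that we quote are in Lemma \ref{lem1.2}, and they hold for all
weight types.

Section \ref{sec1} fixes notation and states these facts. Section
\ref{sec2} contains the whole proof.

\section{Preliminaries and definitions}
\label{sec1}

We work over an algebraically closed field $\Bbbk$ of any characteristic,
and $\dim$ means $\dim_{\Bbbk}$.

\subsection{Frobenius-Perron dimension of a triangulated category}
\label{sec1.1}

The spectral radius $\rho(A)$ of a square matrix $A$ is the largest
absolute value of its complex eigenvalues.

\begin{definition}\cite[Definitions 2.1, 2.3 and 2.7]{CG1}
\label{def1.1}
Let ${\mathcal T}$ be a $\Hom$-finite $\Bbbk$-linear triangulated category
with suspension $\Sigma$, and let $\phi=\{X_1,\dots,X_n\}$ be a nonempty
finite set of its objects.
\begin{enumerate}
\item[(1)]
We call $\phi$ a {\it brick set} if $\dim\Hom(X_i,X_j)=\delta_{ij}$ for all
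$i,j$. It is an {\it atomic set} if, in addition,
$\Hom(X_i,\Sigma^{-s}X_i)=0$ for all $i$ and all $s>0$.
\item[(2)]
The {\it adjacency matrix} $A(\phi)$ has entries
$a_{ij}:=\dim\Hom(X_i,\Sigma X_j)$. The {\it quiver} $Q(\phi)$ has vertices
$1,\dots,n$ and $a_{ij}$ arrows from $i$ to $j$.
\item[(3)]
The {\it Frobenius-Perron dimension} of ${\mathcal T}$ is
$$\fpdim{\mathcal T}:=\sup\{\rho(A(\phi))\mid \phi\text{ is an atomic set}\}.$$
\end{enumerate}
\end{definition}

Two vertices of a quiver lie in the same {\it strongly connected component}
if each can be reached from the other by an oriented path, possibly of
length zero. We regard a component as a full subquiver, and a loop as an
oriented cycle of length one.

\subsection{Weighted projective lines}
\label{sec1.2}

Fix $t\geq1$, positive integers ${\bf p}=(p_0,\dots,p_t)$ and distinct
nonzero scalars $\lambda_2,\dots,\lambda_t$. Let $\LL$ be the abelian group
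with generators $\vec x_0,\dots,\vec x_t$ and relations
$p_0\vec x_0=\cdots=p_t\vec x_t=:\vec c$. Every $\vec z\in\LL$ has a unique
{\it normal form}
$$\vec z=l\vec c+\sum_{i=0}^t l_i\vec x_i,\qquad l\in\ZZ,\quad 0\leq l_i<p_i.$$
The rule $\vec z\mapsto l_i$ defines a homomorphism
$\pi_i:\LL\to\ZZ/(p_i)$. The algebra
$$S:=\Bbbk[x_0,\dots,x_t]/(x_i^{p_i}-x_1^{p_1}+\lambda_ix_0^{p_0}
\mid 2\leq i\leq t)$$
is $\LL$-graded with $\deg x_i=\vec x_i$. Since the $i$th relation is monic
in $x_i$, the monomials $x_0^{l_0}\cdots x_t^{l_t}$ with $0\leq l_i<p_i$
form a basis of $S$ over the polynomial ring $\Bbbk[x_0^{p_0},x_1^{p_1}]$.
Hence $x_0^{p_0}$ is not a zero divisor, and for $\vec z$ in normal form,
\begin{equation}
\label{E1.1.1}\tag{E1.1.1}
\dim S_{\vec z}=\max\{l+1,0\}.
\end{equation}

For the {\it weighted projective line} $\XX$ given by these data,
$coh(\XX)$ is the category of finitely generated $\LL$-graded $S$-modules
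modulo the finite dimensional ones. The line bundle $\OO(\vec a)$ is the
image of the shifted module $S(\vec a)$. Put
$$\vec\omega:=-2\vec c+\sum_{i=0}^t(p_i-1)\vec x_i
\qquad\text{and}\qquad
e(\XX):=1-t+\sum_{i=0}^t\frac1{p_i}.$$
Reordering the weights, or inserting a weight $1$, does not change
$e(\XX)$. The {\it domestic} types are $(p,q)$, $(2,2,n)$, $(2,3,3)$,
$(2,3,4)$ and $(2,3,5)$, and they have $e(\XX)>0$. The {\it tubular} types
are $(2,3,6)$, $(3,3,3)$, $(2,4,4)$ and $(2,2,2,2)$, and they have
$e(\XX)=0$. All that we use about these lists is that $e(\XX)\geq0$.

Parts (1)--(3) of the next lemma are foundational results of
\cite[Sections 1, 2 and 4]{GL}; see also the exposition \cite{CK}. Part (4)
holds for every hereditary abelian category \cite[Section 1.6]{Kr}.

\begin{lemma}
\label{lem1.2}
The following hold for every weighted projective line $\XX$.
\begin{enumerate}
\item[(1)]
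In $coh(\XX)$ the spaces $\Hom$ and $\Ext^1$ are finite dimensional, and
$\Ext^s=0$ for $s\geq2$.
\item[(2)]
$\Hom(\OO(\vec a),\OO(\vec b))\cong S_{\vec b-\vec a}$ and
$\Ext^1(\OO(\vec a),\OO(\vec b))^*\cong S_{\vec\omega+\vec a-\vec b}$.
\item[(3)]
The classes $[\OO(\vec a)]$, for $\vec a\in\LL$, generate the Grothendieck
group $K_0(coh(\XX))$.
\item[(4)]
Each object of $D^b(coh(\XX))$ is isomorphic to the direct sum of its
shifted cohomology sheaves.
\end{enumerate}
\end{lemma}

By part (1) and the long exact sequences, the {\it Euler form}
$$\chi(M,N):=\dim\Hom(M,N)-\dim\Ext^1(M,N)$$
defines a bilinear form on $K_0(coh(\XX))$.

\section{Frobenius-Perron dimension of weighted projective lines}
\label{sec2}

\subsection{The Euler form}
\label{sec2.1}

We begin with line bundles.

\begin{lemma}
\label{lem2.1}
Let $\vec a,\vec b\in\LL$, and let $\vec b-\vec a=l\vec c+\sum_i l_i\vec x_i$
be the normal form.
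\begin{enumerate}
\item[(1)]
The spaces $\Hom(\OO(\vec a),\OO(\vec b))$ and
$\Ext^1(\OO(\vec a),\OO(\vec b))$ have dimensions $\max\{l+1,0\}$ and
$\max\{-l-1,0\}$ respectively. Thus $\chi(\OO(\vec a),\OO(\vec b))=l+1$.
\item[(2)]
$\chi(\OO(\vec a),\OO(\vec b))+\chi(\OO(\vec b),\OO(\vec a))
=1-t+\#\{i\mid\pi_i(\vec a)=\pi_i(\vec b)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The normal form of $\vec\omega+\vec a-\vec b$ is
$(-l-2)\vec c+\sum_i(p_i-1-l_i)\vec x_i$. Apply Lemma \ref{lem1.2}(2) and
\eqref{E1.1.1}.

(2) Let $h$ be the number of indices $i$ with $l_i\neq0$. The normal form
of $\vec a-\vec b$ is $(-l-h)\vec c+\sum_{l_i\neq0}(p_i-l_i)\vec x_i$. By
part (1), the left side is $(l+1)+(1-l-h)=2-h$. The right side is
$1-t+(t+1-h)=2-h$.
\end{proof}

\begin{proposition}
\label{pro2.2}
If $e(\XX)\geq0$, then $\dim\Ext^1(M,M)\leq\dim\Hom(M,M)$ for every
$M\in coh(\XX)$.
\end{proposition}

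\begin{proof}
By Lemma \ref{lem1.2}(3), $[M]$ is a finite sum
$\sum_{\vec a}m_{\vec a}[\OO(\vec a)]$ with $m_{\vec a}\in\ZZ$. For
$0\leq i\leq t$ and $j\in\ZZ/(p_i)$, set
$$r:=\sum_{\vec a}m_{\vec a},\qquad
r_{ij}:=\sum_{\pi_i(\vec a)=j}m_{\vec a}.$$
Multiplying Lemma \ref{lem2.1}(2) by $m_{\vec a}m_{\vec b}$ and summing
over $\vec a$ and $\vec b$ gives
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
2\chi(M,M)=(1-t)r^2+\sum_{i=0}^t\ \sum_{j\in\ZZ/(p_i)}r_{ij}^2.
\end{equation}
For each $i$, the $p_i$ numbers $r_{ij}$ add up to $r$, so
$\sum_jr_{ij}^2\geq r^2/p_i$ by the Cauchy-Schwarz inequality. Therefore
$2\chi(M,M)\geq e(\XX)r^2\geq0$.
\end{proof}

\subsection{Counting arrows}
\label{sec2.2}

The next result is Theorem \ref{thm0.2}.

\begin{theorem}
\label{thm2.3}
Suppose that $e(\XX)\geq0$, and let $\phi=\{X_1,\dots,X_n\}$ be a brick set
in $D^b(coh(\XX))$.
\begin{enumerate}
\item[(1)]
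Each strongly connected component $C$ of $Q(\phi)$ is a single vertex
without arrows or an oriented cycle.
\item[(2)]
Every nonzero eigenvalue of $A(\phi)$ is a root of unity.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Each $X_i$ has endomorphism ring $\Bbbk$, so it is indecomposable. By
Lemma \ref{lem1.2}(4), $X_i\cong\Sigma^{d_i}F_i$ for a sheaf $F_i$ and an
integer $d_i$. Then $a_{ij}=\dim\Ext^{1+d_j-d_i}(F_i,F_j)$, which is zero
when $d_j>d_i$. So $d_i$ never increases along an arrow, and hence it is
constant on $C$. For the sheaf $M:=\bigoplus_{i\in C}F_i$ it follows that
$$\dim\Hom(M,M)=\#\{\text{vertices of }C\},\qquad
\dim\Ext^1(M,M)=\#\{\text{arrows of }C\}.$$
By Proposition \ref{pro2.2}, $C$ has no more arrows than vertices.

If $C$ has no arrow, it is a single vertex. Otherwise, being strongly
connected, it has at least one arrow leaving and at least one arrow
entering each vertex. By the count there is exactly one of each, so $C$ is
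an oriented cycle.

(2) Order the components so that all arrows between different components
point forward. Then $A(\phi)$ is block triangular. By part (1), each
diagonal block is $(0)$ or a permutation matrix.
\end{proof}

\subsection{Proof of Theorem \ref{thm0.1}}
\label{sec2.3}

It remains to exhibit one loop.

\begin{theorem}
\label{thm2.4}
If $\XX$ is domestic or tubular, then $\fpdim D^b(coh(\XX))=1$.
\end{theorem}

\begin{proof}
Since $e(\XX)\geq0$, Theorem \ref{thm2.3}(2) gives $\rho(A(\phi))\leq1$ for
every brick set $\phi$, and in particular for every atomic set.

For the lower bound, multiplication by $x_0^{p_0}$ yields an exact sequence
$$0\longrightarrow\OO\longrightarrow\OO(\vec c)\longrightarrow T
\longrightarrow0.$$
By Lemma \ref{lem2.1}(1), both $\Hom(\OO(\vec c),\OO)$ and
$\Ext^1(\OO(\vec c),\OO)$ vanish. Hence
$\Hom(\OO(\vec c),T)\cong\Hom(\OO(\vec c),\OO(\vec c))=\Bbbk$. In
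particular $T\neq0$, and since $\Hom(T,T)$ embeds in $\Hom(\OO(\vec c),T)$,
we get $\Hom(T,T)=\Bbbk$. A sheaf has no negative self-extensions, so
$\{T\}$ is an atomic set. Finally $[T]=[\OO(\vec c)]-[\OO]$, and Lemma
\ref{lem2.1}(1) gives $\chi(T,T)=1-0-2+1=0$. Thus $\dim\Ext^1(T,T)=1$ and
$\rho(A(\{T\}))=1$.
\end{proof}

\begin{remark}
\label{rem2.5}
The weight type enters only through the last inequality in the proof of
Proposition \ref{pro2.2}, and the hypothesis of that proposition is sharp.
Let $M$ be the direct sum of the line bundles $\OO(\sum_il_i\vec x_i)$ with
$0\leq l_i<p_i$. Then $r=p_0\cdots p_t$ and $r_{ij}=r/p_i$, so
\eqref{E2.2.1} reads $2\chi(M,M)=e(\XX)r^2$. Hence \eqref{E0.1.1} fails
whenever $e(\XX)<0$.
\end{remark}

\end{document}
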